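\documentclass[twocolumn,english,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Gel}{\Gamma_{\text{el}}}
\newcommand{\Gad}{\Gamma_{\text{ad}}}
\newcommand{\Gn}{\Gamma_{\text{n}}}
\newcommand{\Hel}{H_{\text{el}}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Persistence of the molecular geometric phase at all times
in exact electron-nuclear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrons that follow the nuclei adiabatically around a conical
intersection acquire a phase of $\pi$. Evidence that this phase
survives in the exact wavefunction has come from formal expansions and
from simulations of model systems. Here we prove that it does, at all
times, for any finite number of modes and electronic states and without
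symmetry assumptions. If the energy is at most $E$, and $E$ lies below
the excited surface along a path that avoids deep dips of the nuclear
density, the exact and adiabatic phases differ by $O(\hbar\sqrt{E/M})$,
where $M$ is the nuclear mass. For simple loops in a plane the
difference is $O(E)$ however much the dynamics stretches them. The first
rate is optimal, and the second cannot be made to vanish with $1/M$.
The density condition is essential. The ``nodal line'' of a symmetric
Jahn-Teller wavepacket is not a node at any finite mass, and the exact
phase of a symmetric loop crossing it is $0$ rather than $\pi$.
\end{abstract}
\maketitle

\textbf{\emph{Introduction}}. The sign change of an adiabatic electronic
state around a conical intersection (CI) is the best-known geometric
phase in chemistry \cite{LH,MT,Berry}. It fixes the order of vibronic
levels and reverses the interference between wavepackets that pass on
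opposite sides of the CI \cite{Valahu}. Its status beyond the adiabatic
approximation is less clear. The exact factorization (EF) \cite{Abedi}
assigns a conditional electronic state to each nuclear configuration,
but the phase of that state can vanish where the adiabatic phase is
$\pi$ \cite{Min}. In general it depends on the path \cite{RTG} and on
time \cite{Ibele,MB1}, and it can vary markedly even when the
excited-state population stays below $10^{-5}$ \cite{MB1}.

Martinazzo and Burghardt \cite{MB2} approached the problem through
\emph{gauge}-invariant phases of open paths carried by the nuclear
probability fluid. For two initial states of a Jahn-Teller model they
found numerically that the electronic phase steps from $0$ to $\pi$ once
the path spans half a turn, as adiabatic theory predicts \cite{GS}.
Analytical results include large-mass asymptotics for Jahn-Teller
eigenstates \cite{RPG} and perturbative expansions of the EF equations
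\cite{Eich,Scherrer,Tu}, which come without rigorous error bounds.
Rigorous adiabatic theory controls wavepackets in the mean-square sense
over finite times, as well as individual eigenfunctions
\cite{ST,LT,Lampart}. A mean-square bound does not control a phase along
a curve. More recently, the nodal line usually taken as the signature of
the phase was shown to depend on a mirror symmetry \cite{Daggett}. To
our knowledge, no criterion has been proved that guarantees the
persistence of the phase for an evolving wavepacket.

This work provides such a criterion, in terms of the energy and the
nuclear density alone. We never approximate the dynamics. We show
instead that the excited electronic amplitude of \emph{any} low-energy
state is bounded, point by point, by a local average of its nuclear
density. Since the energy distribution is conserved, the resulting
bounds on the phases hold at all times. We then apply them to the model
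of Ref.~\cite{MB2}, show that their orders are optimal, and determine
what happens when the ends of the path meet. On this last point our
conclusion differs from that of Ref.~\cite{MB2}.

\textbf{\emph{Non-adiabatic geometric phases}}. Consider $N$ nuclear
coordinates, scaled to a common mass $M$, and the Hamiltonian
\begin{equation}
H=-\tfrac12\eps^{2}\nabla^{2}+\Hel(\x),\qquad\eps=\hbar/\sqrt{M}.
\end{equation}
Here $\Hel\ge0$ is a smooth Hermitian matrix of any finite size whose
derivatives of order two and higher are bounded. This includes all
linear and quadratic vibronic coupling models that are bounded below,
with energies measured from the bottom of the ground surface. Let
$W_{0}\le W_{1}$ be the two lowest eigenvalues of $\Hel$. Let $e(\x)$ be
the ground state, $P$ its projector and $Q=1-P$. We fix an energy
$E_{*}>0$ and a compact region $U$ on which
\begin{equation}
W_{1}>W_{0},\qquad W_{1}>E_{*}.\label{gap}
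\end{equation}
No gap is assumed outside $U$. In particular, $U$ may surround a CI and
$E_{*}$ may exceed the energy of that CI.

Units are fixed and independent of $M$. The letter $C$ and the symbol
$O(\cdot)$ involve constants that may depend on $\Hel$, $U$ and $E_{*}$,
but not on the mass, the state, the path, the time or the energy $E$
introduced below. We write $|\cdot|$ for the electronic norm and
$\|\cdot\|$ for the norm of the full wavefunction.

In the EF, $\Psi(\x)$ is a scalar times a unit electronic vector
$u(\x)$. The nuclear density is $n=|\Psi|^{2}$ and the momentum field is
$\boldsymbol{\pi}=\hbar\Im\braket{\Psi|\nabla\Psi}/n$. For a nodeless
path $\gamma$ from $\x_{a}$ to $\x_{b}$, the phases of
Refs.~\cite{MB1,MB2} are
\begin{align}
\Gel[\gamma]&=\arg\braket{u_{a}|u_{b}}+i\int_{\gamma}\braket{u|du},\\
\Gn[\gamma]&=\frac{1}{\hbar}\int_{\gamma}\boldsymbol{\pi}\cdot d\x.
\end{align}
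Their sum is $\Theta_{ba}=\arg\braket{\Psi(\x_{a})|\Psi(\x_{b})}$.
Replacing $u$ by $e$ in $\Gel$ defines the adiabatic phase $\Gad$, which
is $0$ or $\pi$ when $\Hel$ is real. It requires
$o_{ab}=|\braket{e_{a}|e_{b}}|>0$, and $o_{ab}=1$ for a loop. Paths are
piecewise smooth and phases are compared modulo $2\pi$.

Let $\eps\le E\le E_{*}$ and let $\Pi_{E}$ be the spectral projector of
$H$ on $[0,E]$. We call $\Psi$ a \emph{low-energy state} if
$\Pi_{E}\Psi=\Psi$, a property that the dynamics preserves. The length
$\ell=\eps/\sqrt{E}$ is of the order of the shortest de Broglie
wavelength, and
\begin{equation}
\ell E=\hbar\sqrt{E/M},\qquad\ell^{2}E=\eps^{2},\qquad\ell^{2}\le E.
\end{equation}
We average the density over this length,
\begin{equation}
\bar n(\x)=\int w(\q)^{2}\,n(\x+\ell\q)\,d\q,
\end{equation}
with $w\propto(1+|\q|^{2})^{-N}$ and $\int w^{2}=1$. Given $0<\nu\le1$,
a point is called \emph{bright} if
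\begin{equation}
n(\x)\ge\nu\,\bar n(\x).\label{bright}
\end{equation}
Since $\int\bar n=1$, the bright points carry probability at least
$1-\nu$ at every time. A path is bright if all its points are. The main
result is the following.

\emph{Theorem 1.} Let $\Psi$ be a low-energy state and $\gamma$ a bright
path in $U$. Let $\gamma'$ be any path of length $L$ with the same
endpoints, and let $\gamma-\gamma'$ bound a surface of area
$\mathcal{A}$, counted with multiplicity. Then
\begin{multline}
|\Gel[\gamma]-\Gad[\gamma]|\le C\Big(1+\frac{E}{\nu}\Big)\\
\times\Big[\frac{\ell E}{\sqrt{\nu}}\Big(L+\frac{1}{o_{ab}}\Big)
+\frac{E}{\nu}\,\mathcal{A}\Big].\label{main}
\end{multline}
The phase $\Gel$ is well defined whenever the right-hand side is below
$\pi$. Neither $\gamma'$ nor the surface needs to be bright or to lie in
$U$.

The choice $\gamma'=\gamma$ gives an error $O(\hbar\sqrt{E/M})$ for
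paths of bounded length. The freedom to trade length for area, which is
the idea of Whitney's flat norm \cite{Whitney}, matters because a path
carried by the fluid can become arbitrarily long.

The proof rests on a local estimate. Choose a smooth, compactly
supported function $0\le\eta\le1$ that equals $1$ near $U$ and on whose
support Eq.~\eqref{gap} still holds. Then $F=\eta Q$ is smooth
everywhere and commutes with $\Hel$.

\emph{Lemma.} For every low-energy state, every point and every
multi-index $\alpha$,
\begin{equation}
\begin{aligned}
\ell^{|\alpha|}|\partial^{\alpha}\Psi|&\le C_{\alpha}\sqrt{\bar n},\\
\ell^{|\alpha|}|\partial^{\alpha}(F\Psi)|&\le C_{\alpha}\,\ell E\sqrt{\bar n}.
\end{aligned}\label{local}
\end{equation}

\emph{Proof.} Fix a point $\x_{0}$ and use the variable
$\q=(\x-\x_{0})/\ell$. Then $h=H/E=T+V$, with $T=-\nabla^{2}/2$ and
$V=\Hel/E\ge0$. Because $\ell^{2}\le E$, the derivatives of $V$ of order
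two and higher are $O(1)$. All derivatives of $F$ are $O(\ell)$. Set
$\|\Xi\|_{w}^{2}=\int w^{2}|\Xi|^{2}d\q$, so that
$\|\Psi\|_{w}^{2}=\bar n(\x_{0})$. By Sobolev embedding on the unit
ball, it suffices to show for all $\alpha$ that
\begin{equation}
\begin{aligned}
\|\partial^{\alpha}\Psi\|_{w}&\le C_{\alpha}\|\Psi\|_{w},\\
\|\partial^{\alpha}F\Psi\|_{w}&\le C_{\alpha}\ell E\|\Psi\|_{w}.
\end{aligned}\label{weighted}
\end{equation}

(i) We first bound functions of $h$, by the method of Ref.~\cite{CGT}.
The wave propagator $\cos(\sigma\sqrt h)$ is a contraction and spreads
supports by at most $|\sigma|$. Partition space into cubes of side
$1+|\sigma|$. The propagator couples only adjacent cubes, across which
$w$ varies by a factor of at most $C(1+|\sigma|)^{2N}$. Its weighted
norm therefore obeys the same bound. Fourier inversion gives, for smooth
even $g$,
\begin{equation}
\|g(\sqrt h)\Xi\|_{w}\le C\|\Xi\|_{w}\sum_{i=0}^{2N+2}\int|g^{(i)}|.
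\label{mult}
\end{equation}
Given $\beta>1$, take $g(s)=s^{2k}g_{0}(s)$, where $g_{0}=1$ on $[-1,1]$
and $g_{0}$ has compact support in $s^{2}<\beta$. For low-energy states
this yields
\begin{equation}
\|h^{k}\Psi\|_{w}\le C_{\beta}\,\beta^{k}\|\Psi\|_{w},\qquad k\ge0.
\label{bern}
\end{equation}

(ii) Integration by parts, justified by a cutoff at infinity, gives
\begin{multline}
\Re\braket{\Xi|h\Xi}_{w}=\tfrac12\|\nabla\Xi\|_{w}^{2}
+\|V^{1/2}\Xi\|_{w}^{2}\\
-\tfrac14\int(\nabla^{2}w^{2})|\Xi|^{2}.\label{form}
\end{multline}
Dilating $w$ by a fixed factor gives an equivalent norm. We may thus
assume that the last term is at most $c\|\Xi\|_{w}^{2}$ in modulus, with
$c$ as small as we wish.

A non-negative function with bounded second derivative obeys
$|f'|\le C\sqrt f$. Applying this to $\braket{v|V|v}$ for constant
vectors $v$, and polarizing with unit vectors, we obtain
\begin{equation}
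|\braket{v|\partial_{k}V|v'}|\le
C\big(|V^{1/2}v||v'|+|v||V^{1/2}v'|\big).\label{polar}
\end{equation}
Normalize $\|\Psi\|_{w}=1$ and define
\[
Y_{s}=\sum_{|\alpha|=s}\big(\|\nabla\partial^{\alpha}\Psi\|_{w}
+\|V^{1/2}\partial^{\alpha}\Psi\|_{w}\big).
\]
Equations \eqref{bern} and \eqref{form} give $Y_{0}\le C$. Suppose that
$Y_{0},\dots,Y_{s-1}$ are bounded for all low-energy states. Then all
derivatives of $\Psi$ and of $h\Psi$ up to order $s$ are bounded in the
weighted norm. Insert $\Xi=\partial^{\alpha}\Psi$, with $|\alpha|=s$, in
Eq.~\eqref{form} and use
$h\partial^{\alpha}\Psi=\partial^{\alpha}h\Psi-[\partial^{\alpha},V]\Psi$.
By Eq.~\eqref{polar}, the terms with exactly one derivative on $V$
contribute at most $C(Y_{s}+1)$. All other terms are bounded. Hence
$Y_{s}^{2}\le C(Y_{s}+1)$, and the first of Eqs.~\eqref{weighted}
follows by induction.

(iii) Choose $E_{*}<\Delta<\Delta_{1}$ with $W_{1}\ge\Delta_{1}$ on the
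support of $\eta$, and set $h_{+}=h+\Delta_{1}P/E$ there. For
$c\le(\Delta_{1}-\Delta)/E_{*}$ and $\Xi$ supported in that set,
Eq.~\eqref{form} gives
\begin{equation}
\Re\braket{\Xi|h_{+}\Xi}_{w}\ge\tfrac12\|\nabla\Xi\|_{w}^{2}
+\frac{\Delta}{E}\|\Xi\|_{w}^{2}.\label{coer}
\end{equation}
Since $PF=0$ and $[V,F]=0$, we also have
\begin{equation}
h_{+}F\Psi=Fh\Psi+[T,F]\Psi.\label{inter}
\end{equation}
By (ii), the last term and all its derivatives are $O(\ell)\|\Psi\|_{w}$.
Therefore
\[
\|F\Psi\|_{w}\le\frac{E}{\Delta}\big(\|Fh\Psi\|_{w}+C\ell\|\Psi\|_{w}\big).
\]
Now $h\Psi$ is again a low-energy state, so we can iterate. Taking
$\beta<\Delta/E_{*}$ in Eq.~\eqref{bern}, the remainder tends to zero
and
\[
\|F\Psi\|_{w}\le C\ell\sum_{k\ge0}\Big(\frac{E}{\Delta}\Big)^{k+1}
\|h^{k}\Psi\|_{w}\le C\ell E.
\]
This is a localized version of the Davis-Kahan bound \cite{DK}.

(iv) Let $X_{s}=\sum_{|\alpha|=s}\|\partial^{\alpha}F\Psi\|_{w}$, and
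suppose that the second of Eqs.~\eqref{weighted} holds below order $s$.
Differentiate Eq.~\eqref{inter} and pair it with
$\partial^{\alpha}F\Psi$. The derivatives of the potential in $h_{+}$
are $O(1/E)$, so $[\partial^{\alpha},h_{+}]F\Psi$ is $O(\ell)$. After
one integration by parts, the term $\partial^{\alpha}Fh\Psi$ contributes
at most $C\ell E(X_{s+1}+X_{s})$. Equation \eqref{coer} then gives
\[
X_{s+1}^{2}+X_{s}^{2}/E\le C(\ell EX_{s+1}+\ell X_{s}).
\]
This implies $X_{s}\le C\ell E$ and completes the proof.

\emph{Proof of Theorem 1.} The aim is to write the phase difference as
the integral of a one-form that is smooth everywhere, including at nodes
and CIs. Let $\zeta$ be a smooth function equal to $0$ below $1/4$ and
to $1$ above $1/2$. Define the \emph{gauge}-invariant matrix field
\begin{equation}
Z=\zeta\Big(\frac{|P\Psi|^{2}}{\nu\bar n}\Big)
\frac{\ket{F\Psi}\bra{P\Psi}}{|P\Psi|^{2}},\label{Z}
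\end{equation}
extended by zero outside the support of $\eta$. On the support of $Z$ we
have $|P\Psi|^{2}\ge\nu\bar n/4$. Moreover
$|\nabla\bar n|\le C\bar n/\ell$ everywhere. The Lemma thus gives
\begin{equation}
|Z|\le C\ell E/\sqrt\nu,\qquad|\nabla Z|\le CE/\nu.\label{Zb}
\end{equation}
Introduce the one-form
\begin{equation}
\fa=-\frac{\Im\,\text{Tr}(Z^{\dagger}dZ+2Z^{\dagger}dP)}
{1+\text{Tr}\,Z^{\dagger}Z}.
\end{equation}
Since $d^{2}=0$, no second derivative of $Z$ appears in $d\fa$, and
\begin{equation}
\begin{aligned}
|\fa|&\le C|Z|(1+|\nabla Z|),\\
|d\fa|&\le C|\nabla Z|(1+|\nabla Z|).
\end{aligned}\label{ab}
\end{equation}

We may assume that $\ell E/(\sqrt\nu\,o_{ab})$ is small, since otherwise
the right-hand side of Eq.~\eqref{main} exceeds $\pi$. On $\gamma$,
Eqs.~\eqref{bright} and \eqref{local} then give $|Q\Psi|^{2}\le n/2$, so
that $\zeta=1$. Let $e$ be parallel transported along $\gamma$. There
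$\Psi=\psi\,(e+z)$, with $\psi=\braket{e|\Psi}$ and $z=Ze$ orthogonal to
$e$. Using $\braket{e|dz}=-\braket{de|z}$ and $de=(dP)e$, the connection
of $u=(e+z)/\sqrt{1+|z|^{2}}$ is
\begin{equation}
i\braket{u|du}=-\frac{\Im(\braket{z|dz}+2\braket{z|de})}{1+|z|^{2}}=\fa.
\label{conn}
\end{equation}
Consequently
\begin{equation}
\Gel-\Gad=\int_{\gamma}\fa+
\arg\frac{\braket{e_{a}+z_{a}|e_{b}+z_{b}}}{\braket{e_{a}|e_{b}}}.
\label{diff}
\end{equation}
The last term is well defined and at most $C\max_{\gamma}|Z|/o_{ab}$. By
Stokes' theorem, the first term equals $\int_{\gamma'}\fa$ plus the flux
of $d\fa$ through the surface. Equations \eqref{Zb} and \eqref{ab} now
give Eq.~\eqref{main}.

The same computation shows that
$\boldsymbol{\pi}\cdot d\x/\hbar=d\arg\psi-\fa$ along $\gamma$. The
nuclear phase $\Gn$ therefore equals the phase accumulated by the
ground-state amplitude $\psi$, within the same error.

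For two nuclear coordinates the length of the path drops out, and we can
also admit states with a high-energy tail. Close $\gamma$ with a
straight chord, and let $\mathcal{W}$ be the largest absolute winding
number of the resulting loop about a point of the plane.

\emph{Theorem 2.} Let $N=2$ and let $\Psi$ be any state with finite
energy moments. For a bright path $\gamma$ in $U$, set
\begin{equation}
R=(1-\Pi_{E})\Psi,\quad m=\min_{\gamma}n,\quad
\tau=\frac{\|HR\|}{\ell E\sqrt m}.
\end{equation}
Then
\begin{equation}
|\Gel[\gamma]-\Gad[\gamma]|\le
C_{\nu}\Big(\mathcal{W}+\frac{1}{o_{ab}}\Big)(E+\tau).\label{plane}
\end{equation}

Note that $\|HR\|$ is a constant of the motion. A simple loop has
$\mathcal{W}=1$, and it stays simple under a smooth flow.

\emph{Proof.} We may assume that $(E+\tau)/o_{ab}$ is small, and we let
constants depend on $\nu$. Integration by parts and $\Hel\ge0$ give
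\begin{multline}
\|\tfrac12\eps^{2}\nabla^{2}\Xi\|^{2}+\|\Hel\Xi\|^{2}\\
\le\|H\Xi\|^{2}+\tfrac12\eps^{2}\sup|\nabla^{2}\Hel|\,\|\Xi\|^{2}.
\label{graph}
\end{multline}
Since $\|R\|\le\|HR\|/E$ and $\eps\le E$, the derivatives of $R$ of
order $k=0,1,2$ have norm at most $C\ell^{1-k}\tau\sqrt m$. Put
$\vartheta=(|\nabla R|+|R|/\ell)/\sqrt m$. The planar inequalities
$\sup|f|^{2}\le C\|f\|\|\nabla^{2}f\|$ and
$\int_{\text{line}}|f|^{2}\le C\|f\|\|\nabla f\|$ yield
\begin{equation}
\begin{gathered}
\sup|R|\le C\tau\sqrt m,\qquad\|\vartheta\|\le C\tau,\\
\int_{\text{line}}\vartheta^{2}\le C\tau^{2}/\ell.
\end{gathered}\label{tail}
\end{equation}

Let $b^{2}=(\bar n+m)/2$, so that $n\ge\nu b^{2}$ on $\gamma$. The
averaged density of $\Pi_{E}\Psi=\Psi-R$ is at most $Cb^{2}$. Applying
the Lemma to that state and adding $R$ back, we find on the support of
$\eta$
\begin{gather*}
|F\Psi|\le Cb\min\{\ell(E+\vartheta),\ \ell E+\tau\},\\
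|\nabla F\Psi|\le Cb(E+\vartheta),\quad
|\nabla P\Psi|\le Cb(\ell^{-1}+\vartheta).
\end{gather*}
Replace $\bar n$ by $b^{2}$ in Eq.~\eqref{Z}. Then
$|Z|/\ell+|\nabla Z|\le C(E+\vartheta)$ and $|Z|\le C(\ell E+\tau)$, and
Eq.~\eqref{diff} holds as before. Equation \eqref{ab} becomes
\[
|\fa|/\ell+|d\fa|\le C(E+\vartheta+\vartheta^{2}).
\]
By Eq.~\eqref{tail} and the Cauchy-Schwarz inequality, the integral of
$\fa$ along the chord is at most $C(E+\tau)$. Its integral around the
closed loop is the integral of $d\fa$ weighted by the winding number.
That number vanishes outside the convex hull of $U$, so the integral is
at most $C\mathcal{W}(E+\tau)$. This proves Eq.~\eqref{plane}.

The Lemma also identifies the leading correction for a low-energy state,
for any $N$. On $U$ we have the identity
\[
\Hel Q\Psi=QH\Psi+\eps^{2}\nabla P\cdot\nabla\Psi
+\tfrac{\eps^{2}}{2}\big[\nabla^{2}(Q\Psi)+(\nabla^{2}P)\Psi\big].
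\]
Let $G$ be the inverse of $\Hel$ on the range of $Q$, extended by zero.
Applying $G$ and using Eqs.~\eqref{local} and \eqref{bern}, we get
\begin{equation}
Q\Psi=\eps^{2}\sum_{j}(\partial_{j}\psi)\,G\partial_{j}e
+O\big(\ell E(E+\ell)\big)\sqrt{\bar n}.\label{lead}
\end{equation}
Suppose now that $\Hel$ is real in some fixed basis. With $e$ locally
real, the tensor $\mu_{jk}=\braket{\partial_{j}e|G|\partial_{k}e}$ is
real. At fixed $\nu$, Eq.~\eqref{conn} reads
$\fa=-2\Im\braket{z|de}+O(\ell E^{2})$, with $z=Q\Psi/\psi$. For a
bright loop of length $L$ in $U$ it follows that
\begin{multline}
\Gel-\Gad=\frac{2\eps^{2}}{\hbar}\sum_{jk}\oint_{\gamma}
\mu_{jk}\pi_{j}\,dx^{k}\\
+O\big(\ell E(E+\ell)L\big).\label{corr}
\end{multline}
The leading term is known from nuclear-velocity perturbation theory,
where $2\hbar^{2}\mu$ appears as the electronic correction to the
nuclear mass \cite{Eich,Scherrer}. What Eq.~\eqref{corr} adds is a
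remainder that is uniform in time, and a statement of where the
expansion is valid.

\textbf{\emph{Model Jahn-Teller dynamics}}. We now turn to the linear
$E\otimes e$ model of Ref.~\cite{MB2},
\begin{equation}
\Hel=\tfrac12Kr^{2}+\kappa(x\sigma_{x}+y\sigma_{y})+E_{\text{JT}},
\end{equation}
where $(r,\phi)$ are polar coordinates, $K=M\omega^{2}$ and
$E_{\text{JT}}=\kappa^{2}/2K$. The mass is varied at fixed $K$ and
$\kappa$. The surfaces are $W_{0,1}=K(r\mp r_{0})^{2}/2$, with
$r_{0}=\kappa/K$. We take for $U$ the annulus $|r-r_{0}|\le r_{0}/2$,
and set $E_{*}=2E_{\text{JT}}$, twice the energy of the CI. The model is
real after a constant change of basis. Its parallel-transported ground
state is $e=(e^{-i\phi/2},-e^{i\phi/2})/\sqrt2$, and the only non-zero
component of $\mu$ is the tangential one, $1/(4r^{2}W_{1})$. A path that
sweeps an angle $\Delta\phi$ has $\Gad=\arg\cos(\Delta\phi/2)$
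\cite{GS}.

\emph{The two wavepackets.} Case (a) of Ref.~\cite{MB2} is
$\Psi_{0}=\psi_{0}e$, where $\psi_{0}$ is a positive Gaussian of width
$\sqrt{\hbar/2M\omega}\propto\sqrt\eps$. Case (b) has an additional
factor $e^{i\phi/2}$. We center the packet at the bottom of the valley,
$(-r_{0},0)$ \footnote{Ref.~\cite{MB2} prints the initial position as
$-2\kappa/M\omega^{2}$. We use $-\kappa/M\omega^{2}$, which matches the
nearly adiabatic spreading along the valley described there.}. To remove
the discontinuity of $e$, we multiply $\psi_{0}$ by a fixed smooth
cutoff that is non-negative, even in $y$, equal to $1$ near the center
and supported in a disk inside $U$.

A packet spread over the whole valley has a density of order
$\eps^{-1/2}$. We claim that, in both cases and \emph{at all times},
every path in $U$ on which $n\ge c\,\eps^{-1/2}$ obeys
\begin{multline}
\big|\Gel[\gamma]-\arg\cos(\Delta\phi/2)\big|\\
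\le C_{c}\Big(\mathcal{W}+\frac{1}{|\cos(\Delta\phi/2)|}\Big)M^{-1/4}.
\label{gauss}
\end{multline}
This is the step from $0$ to $\pi$ observed in Ref.~\cite{MB2}.

To prove it, note that each derivative of the packet costs a factor
$\eps^{-1/2}$, while each power of the distance from its center gains
$\eps^{1/2}$. Thus $H$ multiplies a ground-state packet by $O(\eps)$,
multiplies an excited-state packet by $O(1)$, and couples the two at
order $\eps^{3/2}$. It follows that $\|PH^{2}\Psi_{0}\|\le C\eps^{2}$
and $\|QH^{2}\Psi_{0}\|\le C\eps^{3/2}$. Integrating the square of
Eq.~\eqref{local} at $E=E_{*}$ gives $\|\Pi_{E_{*}}F\|\le C\eps$. Since
$F=Q$ on the support of $\Psi_{0}$, we obtain the conserved bounds
\begin{equation}
\|\Pi_{E_{*}}H^{2}\Psi\|\le C\eps^{2},\qquad
\|H^{2}\Psi\|\le C\eps^{3/2}.\label{mom}
\end{equation}
Choose $E=\sqrt\eps$, so that $\ell=\eps^{3/4}$. Then
$\|HR\|\le C(\eps^{2}/E+\eps^{3/2})$, and hence
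$\tau\le C_{c}\sqrt\eps$.

It remains to check that the path is bright. Split $\Pi_{E}\Psi$ into
energy shells with upper edges $2^{k}\eps$, $k\ge0$. By Eq.~\eqref{mom},
shell $k$ has norm at most $C4^{-k}$. Apply the Lemma at the energy of
each shell, together with the bound $\bar n\le C\ell^{-2}\|\Psi\|^{2}$
valid for any planar state. The gradient of shell $k$ is then at most
$C2^{-k}/\eps$, so $|\nabla\Pi_{E}\Psi|\le C/\eps$. This gives
\[
\sqrt{\bar n}\le\sqrt n+C\ell/\eps+2\sup|R|\le\sqrt n+C\eps^{-1/4}.
\]
The path is therefore bright, with $\nu$ depending only on $c$. Theorem
2 yields Eq.~\eqref{gauss}.

\emph{Optimality of the length term.} Take an eigenstate of
$J=-i\partial_{\phi}+\sigma_{z}/2$ with half-integer eigenvalue $j$. A
radial Gaussian trial function shows that the lowest energy in this
sector is at most $C(\eps+\eps^{2}j^{2})$. If $E$ exceeds a fixed
multiple of $\eps$, there is thus a low-energy eigenstate with $j$ of
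order $1/\ell$. The circle on which its density is largest is bright,
with $\nu=1$. On that circle $\nabla^{2}n\le0$, which with the
eigenvalue equation implies $W_{0}\le E$. The circle therefore lies in
$U$ for small $E$. The tangential momentum is $\hbar(j-s_{z}/2)/r$,
where $\mathbf{s}=\braket{u|\boldsymbol{\sigma}|u}$, and
Eq.~\eqref{corr} gives
\begin{equation}
\Gel-\pi=\frac{\pi\eps^{2}j}{r^{2}W_{1}}+O\big(\ell E(E+\ell)\big).
\end{equation}
For small $E$ this is of order $\ell E$, so the first term of
Eq.~\eqref{main} is attained. At $r=r_{0}$ the leading term has the form
found perturbatively in Ref.~\cite{Tu}, which uses the opposite sign
convention.

\emph{Optimality of the area term.} Fix a small $E$ and let
$M\to\infty$. Choose a square $D$ centered on the valley bottom, small
enough that $W_{0}\le E/4$ on it. Orient its axes $x^{1},x^{2}$ at
$45^{\circ}$ to the valley, so that $\mu_{12}$ exceeds a positive
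constant on $D$. Consider the fringe pattern
\[
\Psi'=\chi(\x)\,\big(2+e^{ix^{1}/2\ell}\big)\,e(\x),
\]
where the cutoff $0\le\chi\le1$ equals $1$ near $D$ and is supported in
a disk inside $U$. Its normalization is irrelevant. Let
$\Psi=f(h)\Psi'$, with $f$ smooth, equal to $1$ on $[0,1/2]$ and zero
above $1$. Then $\Psi$ is a low-energy state.

For $\x_{0}\in D$, each of the two waves $\Xi$ in $\Psi'$ satisfies
$\|(h-\lambda)\Xi\|_{w}\to0$ uniformly in $\x_{0}$. Here $\lambda$ is
$W_{0}(\x_{0})/E$ or $W_{0}(\x_{0})/E+1/8$, so $\lambda\le3/8$.
Equation \eqref{mult} with $g(s)=[f(s^{2})-1]/(s^{2}-\lambda)$ gives
$\|\Psi-\Psi'\|_{w}\to0$. Second $\q$-derivatives are bounded by the
Lemma, so $\Psi-\Psi'$ and $\ell\nabla(\Psi-\Psi')$ tend to zero
uniformly on $D$. Hence all of $D$ is eventually bright, with
$\nu=1/10$. Moreover $\ell\pi_{2}/\hbar\to0$, while $\ell\pi_{1}/\hbar$
tends to $1/6$ on the crests of the density and to $-1/2$ in its
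troughs.

Now take a simple comb-shaped loop in $D$ that runs up each crest and
down the next trough. It has one tooth per period $4\pi\ell$, and it
does not enclose the CI, so $\Gad=0$. The connecting pieces have bounded
total length and contribute $O(\eps)$. Summing Eq.~\eqref{corr} over the
teeth, we find
\begin{equation}
\Gel=\frac{E}{3\pi}\int_{D}\mu_{12}\,d\x+O(E^{2}|D|)+o(1),
\end{equation}
where $|D|$ is the area of the square. The second term of
Eq.~\eqref{main} is therefore attained as well. At fixed energy, the
exact phase does not converge to the adiabatic one uniformly over bright
simple loops, even as $M\to\infty$.

\emph{Closing the path.} The next results hold for every mass and
coupling. The mirror operation $S\Psi(x,y)=\sigma_{x}\Psi(x,-y)$
commutes with $H$, and in case (a) $S\Psi=\Psi$ at all times. Let
$\gamma$ be a nodeless path that the reflection maps onto its own
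reverse, a property preserved by the flow. Then $\Gn=0$, as noted in
Ref.~\cite{MB2}. Since $\Psi(\x_{a})=\sigma_{x}\Psi(\x_{b})$,
\begin{equation}
\Gel[\gamma]=\Theta_{ba}=\arg s_{x}(\x_{b})\in\{0,\pi\}.\label{quant}
\end{equation}
The electronic phase is thus exactly quantized and depends only on the
endpoint.

This gives a fully explicit bound for the dynamical path. Call the phase
\emph{anomalous} if it differs from the step, which is $0$ for $x_{b}<0$
and $\pi$ for $x_{b}>0$. At such an endpoint $s_{x}\cos\phi\ge0$, so
\[
|Q\Psi|^{2}=\tfrac14n\,|\mathbf{s}+\x/r|^{2}\ge\tfrac14n\cos^{2}\phi.
\]
By Eq.~\eqref{graph},
$\int W_{1}^{2}|Q\Psi|^{2}\le\langle H^{2}\rangle+\hbar^{2}\omega^{2}$.
An endpoint drawn from the initial density and carried by the fluid
remains distributed according to $n$. At any time and for any
$\Lambda>0$, therefore,
\begin{equation}
\Pr\big[\text{anomalous},\,W_{1}|\cos\phi|\ge\Lambda\big]
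\le\frac{4(\langle H^{2}\rangle+\hbar^{2}\omega^{2})}{\Lambda^{2}}.
\label{prob}
\end{equation}
The parameters of Ref.~\cite{MB2} give
$E_{\text{JT}}\simeq29\hbar\omega$. For an even state with
$\langle H^{2}\rangle\le\hbar^{2}\omega^{2}$, an anomalous phase with
$r\ge r_{0}/2$ and $|\cos\phi|\ge1/2$ then has probability below $1\%$.

Anomalous values do occur, however, where the ends of the path meet. On
the $x$ axis $\Psi=\sigma_{x}\Psi$. For $x>0$ this forces the
ground-state amplitude to vanish \cite{Daggett}, but it leaves the
excited amplitude free. We now show that in case (a)
\begin{equation}
n(x,0,t)>0\quad\text{for each }x>0\text{ and almost all }t.
\label{nonode}
\end{equation}

Write a state with $j=1/2$ as
$\Psi_{1/2}=(\rho_{1}(r),-\rho_{2}(r)e^{i\phi})$. The radial equations
have the negative off-diagonal coupling $-\kappa r$. By the
Perron-Frobenius theorem their lowest solution is non-degenerate, with
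$\rho_{1},\rho_{2}>0$ for $r>0$. Sectors with $|j|>1/2$ have larger
centrifugal terms, so $\Psi_{1/2}$ and $S\Psi_{1/2}$ span the ground
level, of energy $E_{g}$. Subtracting the two radial equations gives
\[
\big(-\tfrac12\eps^{2}\nabla^{2}+W_{1}-E_{g}\big)(\rho_{1}-\rho_{2})
=\frac{\eps^{2}\rho_{2}}{2r^{2}}>0.
\]
A trial state with $\rho_{2}=0$ shows that
$E_{g}\le E_{\text{JT}}+\hbar\omega$. On the other hand,
$W_{1}>E_{\text{JT}}+Kr^{2}/2$ for $r>0$. The operator on the left is
therefore strictly positive and has a positive Green function, whence
$\rho_{1}>\rho_{2}$. The even ground state
\[
\Psi_{g}=(1+S)\Psi_{1/2}
=(\rho_{1}-\rho_{2}e^{-i\phi},\ \rho_{1}-\rho_{2}e^{i\phi})
\]
thus has no nodes. Its overlap with $\Psi_{0}$ is non-zero, because
$\psi_{0}\ge0$ and
$\braket{e|\Psi_{g}}=i\sqrt2(\rho_{1}+\rho_{2})\sin(\phi/2)$ for
$0<\phi<2\pi$.

By Eq.~\eqref{graph} and Sobolev embedding, $\|\Psi\|+\|H\Psi\|$
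controls the value of $\Psi$ at a point. The function
$t\mapsto\Psi(x,0,t)$ is therefore bounded and continuous for
$\Im t\le0$ and analytic for $\Im t<0$. It is not identically zero,
since at large imaginary times it is asymptotic to a non-zero multiple
of $e^{-iE_{g}t/\hbar}\Psi_{g}(x,0)$. By the theorem of F.\ and M.\
Riesz \cite{Garnett}, such a function cannot vanish on a set of real $t$
of positive measure. This proves Eq.~\eqref{nonode}.

On the positive $x$ axis the conditional electronic state is thus well
defined, and it is exactly the \emph{excited} adiabatic state, with
$s_{x}=1$. By Eq.~\eqref{quant}, $\Gel$ returns from $\pi$ to $0$ before
the endpoints meet. Every nodeless, mirror-symmetric simple loop has
$\Gel=0$. This extends to a moving wavepacket the vanishing phase found
for real eigenstates \cite{Min,RTG}. It also corrects the closing
argument of Ref.~\cite{MB2}, which treats the axis as a true node and
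assigns the loop the phase $\pi$. The state $\Psi_{g}$ itself shows that
brightness cannot be dropped from Theorem 1: it has energy $O(\eps)$, no
nodes, and $\Gel=0$ on every circle around the CI.

The width of this anomalous layer follows from Eq.~\eqref{lead}. Take an
even low-energy state and a point $(x,0)\in U$, with $x>0$, at which
$\ell|\partial_{y}\psi|\ge\sqrt{\nu\bar n}$. Set
\begin{equation}
\delta=\frac{\hbar^{2}}{2Mx\,W_{1}(x)}.
\end{equation}
For $|y|=O(\delta)$, Eqs.~\eqref{local} and \eqref{lead} give
$\psi=y\,\partial_{y}\psi$ and $|Q\Psi|=\delta|\partial_{y}\psi|$, with
relative errors $O(E+\ell)$ at fixed $\nu$. Hence
\begin{equation}
s_{x}=\frac{\delta^{2}-y^{2}}{\delta^{2}+y^{2}}+O(E+\ell),
\end{equation}
and the second jump of $\Gel$ occurs at $|y|\simeq\delta$. With the
parameters of Ref.~\cite{MB2}, $\delta\simeq2\times10^{-4}\,a_{0}$ in
the valley, about one hundredth of the grid spacing used there.

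\textbf{\emph{Conclusions}}. The exact electronic phase of a low-energy
molecule stays close to the adiabatic one at all times, along any path
of bounded length that avoids deep dips of the nuclear density. The
error is of order $\hbar\sqrt{E/M}$, and in the plane it is at most of
order $E$ for simple loops of any length. This turns the numerical
finding of Ref.~\cite{MB2} into a theorem that needs neither symmetry
nor a two-state model. It also reconciles that finding with the
vanishing phase of real eigenstates: a loop can lose the adiabatic phase
while crossing a thin layer of low density, although the phase is intact
on bright arcs on either side.

Three limitations remain. We have not computed the constants, except in
Eq.~\eqref{prob}. The electronic Hamiltonian is a smooth finite matrix
rather than the full Coulomb operator. Finally, we do not prove that a
given dynamical path stays bright, which must be checked on the nuclear
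density at the time of interest.

\end{document}
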